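# The Complexity of Safe Type Inhabitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of deciding whether a simple type is inhabited by a term of the safe λ-calculus. Blum and Ong, who introduced the calculus, suggested that this problem may not be PSPACE-hard. We show that it is PSPACE-complete, already for homogeneous types over two atoms. On the other hand, for types of size $s$ and order $n$ it can be solved in time $s^{O(n+1)}$, and the linear exponent is optimal under the Exponential Time Hypothesis. This reverses the picture known from the ordinary λ-calculus, where bounding the number of atoms makes inhabitation tractable and bounding the order does not.

## 1 Introduction

Safety is a syntactic restriction that comes from higher-order grammars [5, 9]. It forbids an argument of order $k$ to contain a free variable of order smaller than $k$. Blum and Ong [2] carried it over to the simply typed λ-calculus, obtaining a fragment in which substitution never captures variables. They raised two complexity questions about this fragment. The first, about convertibility, was settled by Nguyễn [10]. Here we settle the second, about *inhabitation*: given a type, is there a closed safe term of this type?

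Without safety, inhabitation is provability in intuitionistic implicational logic, and it is PSPACE-complete [12]. Blum and Ong observed that over a single atom every inhabited type has a safe inhabitant, and that this fails over two atoms. Their examples led them to suggest that the safe problem "may not be PSPACE-hard". We are not aware of any later bound.

We prove that the suggestion is right for every fixed order and wrong in general, unless $\mathsf P=\mathsf{PSPACE}$. The last column of the following table is new.

| Types | Ordinary inhabitation | Safe inhabitation |
|---|---|---|
| arbitrary | PSPACE-complete [12] | PSPACE-complete |
| of fixed order $n\ge3$ | PSPACE-complete [14] | P-complete |
| over a fixed number $m\ge2$ of atoms | in P | PSPACE-complete |

The entry "in P" follows from Diego's theorem [6]. Over finitely many atoms there are only finitely many implicational formulas up to intuitionistic equivalence, so a type can be evaluated in a finite algebra. Thus safety makes the problem easier in one direction and harder in the other.

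The usual PSPACE algorithm searches for a normal inhabitant [1, 14]. Assumptions only accumulate along a branch of this search, so branches of polynomial length suffice. In a safe term assumptions are also lost, and we show that branches of exponential length can be necessary. Our algorithm therefore does not follow branches. It computes the solvable goals one order at a time.

Several ingredients have precedents. Treating one order at a time is familiar from higher-order grammars [9, 11]. Summarizing a subcomputation by the exits that it may use is the idea behind Walukiewicz's solution of pushdown games [15]. Our first reduction adapts the standard encoding of quantified formulas by types [12, 14]. Replacing atoms by formulas over a fixed set of atoms is a known method in modal logic [3, 7]; here the replacements are told apart by their orders.

## 2 Preliminaries

*Types* are built from *atoms* using $\to$, which associates to the right. Every type has the form $A=A_1\to\dots\to A_k\to q$, where $k\ge0$ and $q$ is an atom. We put

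$$\mathrm{args}(A)=\{A_1,\dots,A_k\},\qquad \mathrm{tgt}(A)=q,\qquad \mathrm{ord}(A)=\max(\{0\}\cup\{\mathrm{ord}(A_i)+1\mid 1\le i\le k\}).$$

The type $A$ is *homogeneous* if $\mathrm{ord}(A_1)\ge\dots\ge\mathrm{ord}(A_k)$ and all $A_i$ are homogeneous. Its *size* $|A|$ is the number of occurrences of atoms in it. For a set of types $\Gamma$, we write $\Gamma_{\ge k}$ for the set of its elements of order at least $k$.

Terms are simply typed λ-terms without constants. The order of a term is the order of its type. In an application $M\,N$ we call $N$ the *operand*. A term is in *long normal form* if it is $\lambda x_1\dots x_k.\,y\,N_1\dots N_r$, where the body has an atomic type and all $N_i$ are in long normal form.

The *safe λ-calculus* [2] has judgments $\Theta\vdash_s M:A$ and auxiliary judgments $\Theta\vdash_a M:A$, where $\Theta$ is a finite set of typed variables. Its rules are as follows.

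1. $x:A\vdash_s x:A$.
2. If $\Theta\vdash_s M:A$ and $\Theta\subseteq\Theta'$, then $\Theta'\vdash_s M:A$.
3. If $\Theta\vdash_s M:A$, then $\Theta\vdash_a M:A$.
4. If $\Theta\vdash_a M:B\to A$ and $\Theta\vdash_s N:B$, then $\Theta\vdash_a M\,N:A$.
5. The same premises give $\Theta\vdash_s M\,N:A$, provided that all variables of $\Theta$ have order at least $\mathrm{ord}(A)$.
6. If $\Theta,x_1:A_1,\dots,x_k:A_k\vdash_a M:B$, then $\Theta\vdash_s\lambda x_1\dots x_k.M:A$ for $A=A_1\to\dots\to A_k\to B$, provided that all variables of $\Theta$ have order at least $\mathrm{ord}(A)$.

A type $A$ is *safely inhabited* if $\emptyset\vdash_s M:A$ for some $M$. By induction on the rules, $\Theta\vdash_s M:A$ implies that all free variables of $M$ have order at least $\mathrm{ord}(A)$. Since operands are typed using $\vdash_s$, every safe term has the following property:

> $(\ast)$ Every operand $N$ in the term has only free variables of order at least $\mathrm{ord}(N)$.

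## 3 Algorithm

We begin with the upper bounds. Matching lower bounds are given in Section 6.

**Theorem 3.1.** *Given a type of size $s$ and order $n$, one can decide whether it is safely inhabited in time $s^{O(n+1)}$ and, simultaneously, in space polynomial in $s$.*

**Intuitions.** Consider the type

$$((a\to b)\to c)\to(d\to b)\to d\to c.$$

It is inhabited by $\lambda f g z.\,f\,(\lambda x.\,g\,z)$. This term is not safe, because the operand $\lambda x.\,g\,z$ has order 1 and contains the variable $z$ of order 0. A search for a safe inhabitant must forget $z$ on entering the argument of $f$, and then it fails.

Now replace the last argument $d$ by the logically equivalent type $(a\to a)\to d$. Then $z$ has order 2 and is not forgotten, so we obtain the safe inhabitant $\lambda f g z.\,f\,(\lambda x.\,g\,(z\,(\lambda u.u)))$.

In general, the assumptions form layers, one for each order. On entering a goal $B$ of order $k$, we erase the layers below $k$ and add $\mathrm{args}(B)$. All new assumptions have order smaller than $k$, so the layers from $k$ upwards stay the same. Hence they determine which goals of order at least $k$ are solvable.

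This suggests keeping a table of solved goals and filling it from the highest order down. To test a goal of order $k$, we fill a temporary table for the orders below $k$, under the new assumptions. Whenever this inner computation meets a goal of order at least $k$, it consults the outer table. At any moment only one table per order is needed.

**Formal definition.** Fix an input type $A$ of order $n$. Let $S$ be the least set that contains $A$ and includes $\mathrm{args}(B)$ for every $B\in S$. For $0\le k\le n+1$ we define a procedure $F_k(\Gamma,T)$. It takes a set of assumptions $\Gamma\subseteq S$ and a table $T\subseteq S_{\ge k}$, and returns a subset of $S$.

The procedure $F_0(\Gamma,T)$ returns $T$. The procedure $F_{k+1}(\Gamma,T)$ works as follows.

1. Set $U:=T$.
2. For every $B\in S\setminus U$ of order $k$:
   - set $\Delta:=\Gamma_{\ge k}\cup\mathrm{args}(B)$ and $V:=F_k(\Delta,U)$;
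   - if some $H\in\Delta$ satisfies $\mathrm{tgt}(H)=\mathrm{tgt}(B)$ and $\mathrm{args}(H)\subseteq V$, add $B$ to $U$.
3. If $U$ changed during Step 2, repeat Step 2.
4. Return $F_k(\Gamma,U)$.

The algorithm accepts if $A\in F_{n+1}(\emptyset,\emptyset)$.

## 4 Complexity

**Lemma 4.1.** *For $s=|A|$, the algorithm runs in time $s^{O(n+1)}$ and in space polynomial in $s$.*

*Proof.* An occurrence in $A$ of an element of $S$ is determined by the occurrence of its target, so $|S|\le s$. Also $n<s$.

In a call of $F_{k+1}$, every execution of Step 2 except the last enlarges $U$. Thus the call makes at most $s(s+1)+1$ calls of $F_k$, and otherwise takes polynomial time. The recursion has depth $n+1$, which gives the time bound. Each pending call stores a constant number of subsets and elements of $S$, which gives the space bound. ∎

## 5 Correctness

We first characterize safe inhabitation by a proof system with a single rule. Then we show that the algorithm decides this system.

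**Derivations.** For a finite set of types $\Gamma$ and a type $B$, we define a judgment $\Gamma\vdash B$, using the abbreviation

$$\Gamma\Vdash B\quad\text{for}\quad\Gamma_{\ge\mathrm{ord}(B)}\vdash B.$$

The only rule is this:

> Let $\Delta=\Gamma\cup\mathrm{args}(B)$. If $H\in\Delta$, and $\mathrm{tgt}(H)=\mathrm{tgt}(B)$, and $\Delta\Vdash D$ for all $D\in\mathrm{args}(H)$, then $\Gamma\vdash B$.

We call $H$ the *head* of this step. Derivations are finite, and their height is the largest number of steps on a branch.

Three facts follow directly from the rule.

- The judgments $\Gamma\vdash B$ and $\Gamma\cup\mathrm{args}(B)\vdash\mathrm{tgt}(B)$ are derived from the same premises, so we identify them.
- Both $\vdash$ and $\Vdash$ are preserved when $\Gamma$ grows. In particular, $\Gamma\Vdash B$ implies $\Gamma\vdash B$.
- The system is classically sound: if $\Gamma\vdash B$, then every Boolean valuation of atoms that satisfies all elements of $\Gamma$ satisfies $B$.

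**Lemma 5.1.** *If $B\in\Gamma$, then $\Gamma\Vdash B$.*

*Proof.* Induction on $\mathrm{ord}(B)$. The set $\Delta=\Gamma_{\ge\mathrm{ord}(B)}\cup\mathrm{args}(B)$ contains $B$, which we take as the head. Every $D\in\mathrm{args}(B)$ belongs to $\Delta$, so $\Delta\Vdash D$ by the induction hypothesis. ∎

The next lemma is a cut rule. Its first premise uses $\Vdash$, and this is essential: in the example of Section 3, the type $(a\to a)\to d$ follows from $d$ only in the sense of $\vdash$.

**Lemma 5.2.** *If $\Gamma\Vdash B$ and $\Gamma\cup\{B\}\vdash C$, then $\Gamma\vdash C$.*

*Proof.* We use an outer induction on $\mathrm{ord}(B)$ and an inner induction on the height of the derivation of $\Gamma\cup\{B\}\vdash C$. After adding $\mathrm{args}(C)$ to $\Gamma$, we may assume that $C$ is an atom $q$. Let $H$ be the head of the last step.

We first show that $\Gamma\Vdash D$ for every $D\in\mathrm{args}(H)$. Let $k=\mathrm{ord}(D)$, so that the corresponding premise is $(\Gamma\cup\{B\})_{\ge k}\vdash D$. If $\mathrm{ord}(B)<k$, this is already the claim. Otherwise the premise is $\Gamma_{\ge k}\cup\{B\}\vdash D$. Moreover $\Gamma_{\ge k}\Vdash B$, because $(\Gamma_{\ge k})_{\ge\mathrm{ord}(B)}=\Gamma_{\ge\mathrm{ord}(B)}$. The inner hypothesis gives $\Gamma_{\ge k}\vdash D$.

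If $H\in\Gamma$, the rule now gives $\Gamma\vdash q$. Otherwise $H=B$, and from $\Gamma\Vdash B$ we obtain $\Gamma\cup\mathrm{args}(B)\vdash q$. Every $D\in\mathrm{args}(B)$ has smaller order than $B$ and satisfies $\Gamma\Vdash D$. The outer hypothesis lets us remove these assumptions one at a time. ∎

**Between safe terms and derivations.**

**Lemma 5.3.** *A type $A$ is safely inhabited if and only if $\emptyset\vdash A$.*

*Proof.* For a term $M$, let $\Gamma_M$ be the set of types of its free variables. For the left-to-right direction we show, by induction on $M$, that $\Gamma_M\vdash C$ whenever $M$ has type $C$ and satisfies $(\ast)$.

- For a variable, use Lemma 5.1.
- Let $M=\lambda x.M'$ have type $B\to C'$. The induction hypothesis gives $\Gamma_M\cup\{B\}\vdash C'$, which is the same judgment as $\Gamma_M\vdash B\to C'$.
- Let $M=M'\,N$, where $N$ has type $B$. The hypothesis for $M'$ gives $\Gamma_M\cup\{B\}\vdash C$. The hypothesis for $N$ gives $\Gamma_N\vdash B$. By $(\ast)$ we have $\Gamma_N\subseteq(\Gamma_M)_{\ge\mathrm{ord}(B)}$, so $\Gamma_M\Vdash B$. We conclude by Lemma 5.2.

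For the converse, let $\Gamma$ be the set of types of the variables in $\Theta$. We show by induction on derivations that $\Gamma\Vdash B$ implies $\Theta\vdash_s M:B$ for some $M$ in long normal form.

Write $B=B_1\to\dots\to B_k\to q$. Let $\Theta'$ consist of the variables of $\Theta$ of order at least $\mathrm{ord}(B)$. Extend it to $\Theta''$ by fresh variables $x_1:B_1,\dots,x_k:B_k$. The head of the last step is the type $D_1\to\dots\to D_r\to q$ of some variable $y$ of $\Theta''$. The induction hypothesis gives terms with $\Theta''\vdash_s N_i:D_i$.

Rules 1–5 now give $\Theta''\vdash_s y\,N_1\dots N_r:q$; the condition of Rule 5 holds because $\mathrm{ord}(q)=0$. If $k\ge1$, Rules 3 and 6 give $\Theta'\vdash_s\lambda x_1\dots x_k.\,y\,N_1\dots N_r:B$. In either case we finish with Rule 2. ∎

The first direction uses only $(\ast)$. For homogeneous $A$, the second direction builds a term in which all types are homogeneous. Hence, on homogeneous types, our results apply equally to the homogeneous safe λ-calculus of [2].

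**Between derivations and the algorithm.** For $\Gamma\subseteq S$, let $P^h(\Gamma)$ be the set of those $B\in S$ for which $\Gamma\Vdash B$ has a derivation of height at most $h$. Thus $P^0(\Gamma)=\emptyset$. Put $P(\Gamma)=\bigcup_hP^h(\Gamma)$.

Suppose that $B$ has order $k$ and $\Delta=\Gamma_{\ge k}\cup\mathrm{args}(B)$. Then $\Delta_{\ge k}=\Gamma_{\ge k}$, and therefore

$$P^h(\Delta)_{\ge k}=P^h(\Gamma)_{\ge k}\qquad\text{for all }h.\tag{1}$$

**Lemma 5.4.** *If $T\subseteq P(\Gamma)_{\ge k}$, then $F_k(\Gamma,T)\subseteq P(\Gamma)$.*

*Proof.* Induction on $k$, the case $k=0$ being trivial. In a call of $F_{k+1}(\Gamma,T)$ we maintain the invariant $U\subseteq P(\Gamma)_{\ge k}$, which holds initially. When $B$ is tested, (1) gives $U\subseteq P(\Delta)_{\ge k}$, so $V\subseteq P(\Delta)$ by the induction hypothesis. If $B$ is added, the rule with head $H$ proves $\Gamma\Vdash B$. One more use of the hypothesis covers the call in Step 4. ∎

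**Lemma 5.5.** *If $P^h(\Gamma)_{\ge k}\subseteq T\subseteq S_{\ge k}$, then $P^h(\Gamma)\subseteq F_k(\Gamma,T)$.*

*Proof.* Induction on $k$, for all $h$, $\Gamma$ and $T$ at once. The case $k=0$ is trivial. Consider a call of $F_{k+1}(\Gamma,T)$, and let $U$ denote the final table. By an inner induction on $g\le h$ we show that $P^g(\Gamma)_{\ge k}\subseteq U$. For $g=0$ there is nothing to prove.

Let $g\ge1$. Elements of $P^g(\Gamma)$ of order greater than $k$ belong to $T\subseteq U$. Take $B\in P^g(\Gamma)$ of order $k$, and let $\Delta=\Gamma_{\ge k}\cup\mathrm{args}(B)$. There is a head $H\in\Delta$ with $\mathrm{tgt}(H)=\mathrm{tgt}(B)$ and $\mathrm{args}(H)\subseteq P^{g-1}(\Delta)$.

By (1) and the inner hypothesis, $P^{g-1}(\Delta)_{\ge k}\subseteq U$. The outer hypothesis then gives $\mathrm{args}(H)\subseteq F_k(\Delta,U)$. If $B$ were not in $U$, the last execution of Step 2 would add it. That execution changes nothing, so $B\in U$.

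Taking $g=h$ and applying the outer hypothesis to Step 4 completes the proof. ∎

Since $S_{\ge n+1}=\emptyset$, these two lemmata give $F_{n+1}(\emptyset,\emptyset)=P(\emptyset)$. Theorem 3.1 now follows from Lemmata 4.1 and 5.3.

## 6 Lower Bounds

**Theorem 6.1.** *Safe inhabitation has the following lower bounds.*

1. *It is PSPACE-hard, already for homogeneous types over two atoms.*
2. *Under the Exponential Time Hypothesis, it cannot be solved in time $f(n)\cdot s^{o(n)}$ for any computable $f$, where $s$ is the size and $n$ the order of the type.*
3. *It is P-hard for types of order at most 2.*

We protect an assumption from being erased by giving it a dummy argument of high order. For an atom $a$, put

$$\top_1=a\to a,\qquad\top_{j+1}=\top_j\to a\to a.$$

The type $\top_j$ is homogeneous and has order $j$ and size $2j$. We have $\Gamma\Vdash\top_j$ for every $\Gamma$, by taking the head $a$. If $\mathrm{ord}(B)\le j+1$, then $\top_j\to B$ has order exactly $j+1$.

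**Quantified formulas.** A *sentence* over a nonempty finite set $W$ has the form $Q_1x_1\dots Q_kx_k.\,\varphi$. Here $k\ge 1$, each $Q_i$ is $\exists$ or $\forall$, and the variables range over $W$. The formula $\varphi$ is built by conjunctions and disjunctions from tests $[x_i=w]$ with $w\in W$.

**Lemma 6.2.** *From a sentence with $k$ quantifiers one can compute, in polynomial time, a homogeneous type of order $k+4$ that is safely inhabited if and only if the sentence is true.*

*Proof.* We use the atom $a$, atoms $p_1,\dots,p_k$, and an atom $r_\psi$ for every $\psi$ that is a test or a subformula of $\varphi$. We write $p_{k+1}$ for $r_\varphi$. Put

$$L_{i,w}=\top_{k+1-i}\to r_{[x_i=w]},\qquad G_{i,w}=L_{i,w}\to p_{i+1}.$$

These types have orders $k+2-i$ and $k+3-i$, respectively. Let $\mathcal R$ consist of the types $\top_{k+2}\to R$, where $R$ ranges over the following:

- $G_{i,w}\to p_i$, for all $w\in W$, when $Q_i=\exists$;
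- $G_{i,w_1}\to\dots\to G_{i,w_t}\to p_i$, where $W=\{w_1,\dots,w_t\}$, when $Q_i=\forall$;
- $r_{\psi_1}\to r_{\psi_2}\to r_\psi$, for every subformula $\psi=\psi_1\wedge\psi_2$;
- $r_{\psi_1}\to r_\psi$ and $r_{\psi_2}\to r_\psi$, for every subformula $\psi=\psi_1\vee\psi_2$.

All elements of $\mathcal R$ are homogeneous and have order $k+3$. The output type has $\mathcal R$ as its set of arguments and $p_1$ as its target.

For $v_1,\dots,v_{i-1}\in W$, let $\Gamma=\mathcal R\cup\{L_{j,v_j}\mid j<i\}$. We claim that $\Gamma\vdash p_i$ if and only if $Q_ix_i\dots Q_kx_k.\,\varphi$ is true under $x_1=v_1,\dots,x_{i-1}=v_{i-1}$. We argue by downward induction on $i$. Premises of the form $\top_j$ always hold and can be ignored.

Let $i=k+1$. The only possible head for the goal $r_{[x_j=w]}$ is $L_{j,w}$, and it belongs to $\Gamma$ exactly when $w=v_j$. The heads for the other atoms $r_\psi$ reproduce the truth conditions of $\wedge$ and $\vee$. Their remaining premises are atoms, so no assumption is erased. The claim follows by induction on $\psi$.

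Let $i\le k$. Every element of $\Gamma$ has order at least $k+3-i=\mathrm{ord}(G_{i,w})$. Hence $\Gamma\Vdash G_{i,w}$ is the judgment $\Gamma\cup\{L_{i,w}\}\vdash p_{i+1}$. The heads for $p_i$ require this judgment for some $w$ if $Q_i=\exists$, and for all $w$ if $Q_i=\forall$. This proves the claim.

The case $i=1$, together with Lemma 5.3, gives the lemma. ∎

**Two atoms.** We now encode atoms $q_1,\dots,q_m$ over $\{a,b\}$. An atom is represented by two assumptions, $b$ and $a\to b$, padded to suitable orders. As $i$ grows, the first order increases and the second decreases. Consequently, the pair for one atom never implies the pair for another.

Let $d=2m+2$, and for $1\le i\le m$ put

$$X_i=\top_i\to b,\qquad Y_i=\top_{d-1-i}\to a\to b,\qquad q_i^*=\top_{d-1}\to Y_i\to X_i\to a.$$

Then $\mathrm{ord}(X_i)=i+1$ and $\mathrm{ord}(Y_i)=d-i$, and every $X_i$ has smaller order than every $Y_j$. All elements of $E_i=\{\top_{d-1},Y_i,X_i\}$ have order smaller than $d$, and $\mathrm{ord}(q_i^*)=d$.

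For a type $B$ over $q_1,\dots,q_m$, let $B^*$ result from substituting $q_i^*$ for every $q_i$. We extend this notation to sets of types. If $\mathrm{tgt}(B)=q_i$, then

$$\mathrm{args}(B^*)=\mathrm{args}(B)^*\cup E_i,\qquad\mathrm{tgt}(B^*)=a,\qquad\mathrm{ord}(B^*)=\mathrm{ord}(B)+d.$$

The substitution preserves homogeneity, and $|B^*|=O(m\cdot|B|)$.

**Lemma 6.3.** *Let $\Delta=\Gamma^*\cup E_i$. If $\Delta\Vdash X_j$ and $\Delta\Vdash Y_j$, then $j=i$.*

*Proof.* Suppose that $j>i$. Then $\Delta_{\ge\mathrm{ord}(X_j)}$ does not contain $X_i$. Make both $a$ and $b$ false. Every $X_l$ is then false, so every $q_l^*$ is true, and hence all elements of $\Gamma^*$ are true. The types $\top_{d-1}$ and $Y_i$ are true as well. Since $X_j$ is false, classical soundness excludes $\Delta\Vdash X_j$.

Suppose that $j<i$. Then $\Delta_{\ge\mathrm{ord}(Y_j)}$ contains neither $X_i$ nor $Y_i$, so all its elements have target $a$. Make $a$ true and $b$ false. All these elements are true and $Y_j$ is false, which excludes $\Delta\Vdash Y_j$. ∎

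**Lemma 6.4.** *A type $A$ is safely inhabited if and only if $A^*$ is.*

*Proof.* By Lemma 5.3 it suffices to prove, for all $\Gamma$ and $i$, that

$$\Gamma\vdash q_i\quad\Longleftrightarrow\quad\Gamma^*\cup E_i\vdash a.\tag{2}$$

Put $\Delta=\Gamma^*\cup E_i$. For a type $D$ with target $q_l$ we have $\Delta_{\ge\mathrm{ord}(D^*)}=(\Gamma_{\ge\mathrm{ord}(D)})^*$, because $E_i$ is erased. Let $\Gamma'=\Gamma_{\ge\mathrm{ord}(D)}\cup\mathrm{args}(D)$. Then $\Gamma\Vdash D$ is the judgment $\Gamma'\vdash q_l$, and $\Delta\Vdash D^*$ is the judgment $(\Gamma')^*\cup E_l\vdash a$. So these two judgments are again the two sides of an instance of (2). We prove each direction by induction on the height of the derivation.

Suppose that $\Gamma\vdash q_i$ is derived with head $H$. We derive $\Delta\vdash a$ with head $H^*$. The premises for $\mathrm{args}(H)^*$ hold by the induction hypothesis, and those for $E_i$ hold by Lemma 5.1.

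Conversely, suppose that $\Delta\vdash a$. Its head is $\top_{d-1}$ or $H^*$ for some $H\in\Gamma$. In the first case one of the premises is $\Delta\vdash a$ itself, with a shorter derivation, and the induction hypothesis applies. In the second case let $\mathrm{tgt}(H)=q_j$. The premises include $\Delta\Vdash X_j$ and $\Delta\Vdash Y_j$, so $j=i$ by Lemma 6.3. The induction hypothesis gives $\Gamma\Vdash D$ for all $D\in\mathrm{args}(H)$. Thus $\Gamma\vdash q_i$. ∎

*Proof of Theorem 6.1.* For $W=\{0,1\}$, our sentences are the prenex quantified Boolean formulas with matrix in negation normal form. Their truth is PSPACE-complete [13]. Lemmata 6.2 and 6.4 give the first item.

For the second item, take a simple graph with vertex set $W$ and at least one edge, and let $2\le k\le|W|$. The graph has a clique of size $k$ if and only if

$$\exists x_1\dots\exists x_k.\ \bigwedge_{i<j}\ \bigvee_{(v,w)\text{ adjacent}}\bigl([x_i=v]\wedge[x_j=w]\bigr).$$

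Lemma 6.2 turns this sentence into a type of order $k+4$ and size $|W|^{O(1)}$. Under the Exponential Time Hypothesis, $k$-clique has no algorithm running in time $f(k)\cdot|W|^{o(k)}$ [4].

For the third item, view propositional Horn clauses $C_1,\dots,C_t$ as types of order at most 1. In a derivation of $\{C_1,\dots,C_t\}\vdash q$ all goals are atoms, so nothing is erased. Hence $C_1\to\dots\to C_t\to q$ is safely inhabited exactly when the clauses entail $q$. This is a P-complete question [8]. ∎

**Size of inhabitants.** Finally, we justify the claim that safe proof search can need branches of exponential length.

**Proposition 6.5.** *For every $n\ge1$ there is a safely inhabited type of size $O(n^3)$ all of whose safe inhabitants in long normal form have depth at least $2^n$.*

*Proof.* We implement a counter with $n$ bits, where bit 1 is the least significant. The value $e\in\{0,1\}$ of bit $j$ is stored as the assumption $L_{j,e}=\top_j\to r_{j,e}$, of order $j+1$. Put

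$$G_j=L_{j,1}\to L_{j-1,0}\to\dots\to L_{1,0}\to p.$$

Let $\mathcal R$ consist of the following types, all of order $n+3$:

$$\top_{n+2}\to G_j\to r_{j,0}\to r_{j-1,1}\to\dots\to r_{1,1}\to p\quad(1\le j\le n),$$

$$\top_{n+2}\to r_{n,1}\to\dots\to r_{1,1}\to p.$$

For $0\le c<2^n$, let $\Gamma_c$ be $\mathcal R$ together with the $n$ assumptions that store the bits of $c$. We take the type with arguments $\Gamma_0$ and target $p$.

The judgment $\Gamma_c\vdash r_{j,e}$ holds exactly when bit $j$ of $c$ is $e$. So the last type above is usable as a head only for $c=2^n-1$. For smaller $c$, the only usable head is the one whose index $j$ is the lowest zero bit of $c$. The goal $G_j$ has order $j+2$, so entering it erases exactly the bits $1,\dots,j$. The premise $\Gamma_c\Vdash G_j$ is therefore the judgment $\Gamma_{c+1}\vdash p$.

Thus $\Gamma_0\vdash p$ is derivable, and every derivation has height at least $2^n$. By $(\ast)$, a safe inhabitant in long normal form is itself such a derivation, with one step for each occurrence of a head variable. ∎

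## 7 Conclusions

Safe inhabitation is PSPACE-complete, and it is P-complete for every fixed order $n\ge2$. Hardness requires only two atoms. This is optimal unless $\mathsf P=\mathsf{PSPACE}$, since over one atom the problem coincides with ordinary inhabitation [2].

Both bounds come from the fact that the order of an assumption determines how long it survives. This leaves only $s^{O(n+1)}$ situations for the algorithm to consider. It also lets types of different orders play the role of different atoms.

We have considered only implication. It would be interesting to know whether the polynomial bound at fixed order survives in a safe calculus with sum types.
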